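\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Rel}{\mathcal R}
\newcommand{\G}{\Gamma}
\newcommand{\Km}{K_{\max}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\wstep}[1]{\stackrel{#1}{\Longrightarrow}}

\title{\bf Simulation Between One-counter Automata\\ and One-counter Nets is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A one-counter net is a one-counter automaton that cannot test its counter for zero. Simulation preorder is PSPACE-complete between two nets and undecidable between two automata. Strong simulation of an automaton by a net was known to be decidable, but without any complexity bound. We show that strong and weak simulation are PSPACE-complete as soon as one of the two systems, no matter which, is a net. This holds even if the counter updates of the net are written in binary.
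\end{abstract}

\section{Introduction}

\paragraph{The model.}
A one-counter automaton (OCA) has a finite control and one nonnegative counter, which it can increase, decrease and compare with zero. A one-counter net (OCN) is an OCA without zero tests, so a larger counter value never disables a step. A system is \emph{unary} if its counter updates lie in $\{-1,0,1\}$, and \emph{succinct} if they are arbitrary integers in binary. Systems are unary unless stated otherwise.

\paragraph{Previous results on simulation checking.}
Between two OCA, simulation is undecidable~\cite{JMS99}. Between two OCN, strong simulation was shown decidable in~\cite{AC98}, and weak simulation in~\cite{HMT13}. The geometric reason is the Belt Theorem~\cite{JMS99,JKM00}: for each pair of control states, the border between simulation and non-simulation stays close to a line. Hofman, Lasota, Mayr and Totzke~\cite{HLMT13,HLMT16} bounded these belts polynomially and placed both problems in PSPACE, matching Srba's lower bound~\cite{Srb09}. Jan\v{c}ar, Osi\v{c}ka and Sawa~\cite{JOS23} simplified the proof of the Belt Theorem and showed that simulation between two succinct OCN is EXPSPACE-complete.

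The closest work on mixed pairs is by Abdulla et al.~\cite{AAH14}. They showed that strong simulation of an OCA by an OCN is equivalent to solving energy games on one-counter graphs, and that the relation is semilinear. Their proof uses Dickson's Lemma, and their algorithm runs two semi-decision procedures, so it gives no complexity bound. Recent papers~\cite{SZ26,Lup26} still quote the result in this form. We know of no decidability result for the weak variant, or for the simulation of an OCN by an OCA.

\paragraph{Our contribution.}
We settle all mixed cases, and thereby extend the PSPACE bound of~\cite{HLMT13} to all pairs in which at most one system has zero tests. The bold entries below are new.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & strong simulation & weak simulation\\\hline
OCN by OCN & PSPACE-complete \cite{HLMT13} & PSPACE-complete \cite{HLMT13}\\\hline
OCA by OCN & \textbf{PSPACE-complete} (decidable \cite{AAH14}) & \textbf{PSPACE-complete}\\\hline
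OCN by OCA & \textbf{PSPACE-complete} & \textbf{PSPACE-complete}\\\hline
OCA by OCA & undecidable \cite{JMS99} & undecidable \cite{JMS99}\\\hline
\end{tabular}
\end{center}

The net may be succinct. In particular, simulation between two nets stays in PSPACE if either one of them is succinct. All these results come from a single Belt Theorem for energy parity games on one-counter graphs.

We borrow several ideas. The passage to energy games is from~\cite{AAH14}. Our joint plays are the ``black-white vector travel'' of~\cite{JOS23}, which continues the colouring arguments of~\cite{JMS99}. Comparing the effects of short cycles goes back to~\cite{AC98,HLMT13}. Cross-sections, and guessing a relation through a moving window, are used in~\cite{HLMT13}.

\section{Problem Statement}

\begin{definition}[One-Counter Automata and Nets]
An OCA consists of finite sets of control states, of actions $\Act$, and of transitions $(p,a,w,p')$ with $a\in\Act$ and $w\in\Z$. A transition may carry a guard ``$=0$'' or ``$>0$''. It induces a step $pm\step{a}p'(m+w)$ between configurations if $m$ satisfies the guard and $m,m+w\ge 0$. An OCN is an OCA without guards.
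\end{definition}

A relation between the configurations of $\A$ and $\B$ is a \emph{strong simulation} if, whenever it relates $c$ to $d$ and $c\step{a}c'$, there is a step $d\step{a}d'$ such that it relates $c'$ to $d'$. In a \emph{weak simulation} the answer is a weak step $d\wstep{a}d'$. This is a path labelled in $\tau^*a\tau^*$, or in $\tau^*$ if $a$ is the internal action $\tau$. We write $\preceq$ for the largest weak simulation. Strong simulation is the special case without $\tau$. In the usual game, Spoiler makes the steps of $\A$ and Duplicator answers in $\B$. A player who cannot move loses, and Duplicator wins if there are infinitely many rounds. Then $c\preceq d$ iff Duplicator wins from $(c,d)$.

\medskip
\begin{tabular}{ll}
\multicolumn{2}{l}{\bf Mixed Simulation Checking}\\\hline
\sc Input: & Systems $\A$ and $\B$, one of them a succinct OCN and the other a unary OCA,\\
 & and configurations $c$ of $\A$ and $d$ of $\B$ with counter values in binary.\\
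\sc Question: & Does $c\preceq d$ hold?
\end{tabular}
\medskip

\begin{theorem}\label{thm:main}
Mixed Simulation Checking is PSPACE-complete, for strong and for weak simulation, and whichever of $\A$ and $\B$ is the net.
\end{theorem}

Hardness holds already for strong simulation between unary nets~\cite{Srb09}, so we only have to prove the upper bound.

\begin{remark}
If the OCA is succinct as well, the problems are EXPSPACE-complete. Storing its counter modulo the largest update in the control state makes it unary, at exponential cost. The lower bound is in~\cite{JOS23}.
\end{remark}

\paragraph{Outline of the proof.}
We treat the counter of the net as an energy level, and study the least energy $f(q,m)$ with which its owner wins when the other counter is $m$. Zero tests cause two difficulties. The function $f$ is not monotone in $m$. Moreover, its values for small $m$ feed back into all other values, and have no obvious bound.

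We show that the graph of $f$ locally follows lines whose slopes come from a set of exponential size. If the values of $f$ for some small $m$ had a very large gap, then the part of the graph above the gap could be lowered by one, contradicting the minimality of $f$. This gives exponential bounds on $f$ and on its period. The values $f(\cdot,m)$ can then be guessed for one $m$ after another in polynomial space.

\section{Exponentially Bounded Belts}

\begin{definition}[One-counter energy parity game]
Such a game has $n$ control states. Each has a priority and belongs to Eve or to Adam. A rule leads from one control state to another and has a guard ``$=0$'' or ``$>0$''. It changes the \emph{counter} by $-1$, $0$ or $1$ (not by $-1$ at zero), and the \emph{energy} by an integer of absolute value at most $W$, where $W\ge1$.

A \emph{vertex} $(q,m)$ consists of a control state and a counter value, and lies in \emph{column} $m$. Every vertex must enable some rule. A \emph{position} $(q,m,y)$ also records the energy $y\in\Z$. The owner of the control state chooses the next rule. Eve wins if the energy is never negative and the largest priority seen infinitely often is even. The \emph{value} $f(q,m)\in\N\cup\{\infty\}$ is the least energy with which she wins from $(q,m)$.
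\end{definition}

\begin{lemma}\label{lem:red}
Given $\A$ and $\B$, one can construct in polynomial time such a game, with a control state $(p,q)$ for all states $p$ of $\A$ and $q$ of $\B$, such that the following holds.
\begin{itemize}
\item[] Case I. If $\B$ is the net, then $pm\preceq qy$ iff $y\ge f((p,q),m)$.
\item[] Case II. If $\A$ is the net, then $py\preceq qm$ iff $y< f((p,q),m)$.
\end{itemize}
\end{lemma}
\begin{proof}
In a \emph{main state} $(p,q)$, Spoiler chooses a transition from $p$ to $p'$ with some label $a$, and moves to the \emph{answer state} $(p',q,a)$. There Duplicator may take a $\tau$-transition to $(p',q',a)$ or an $a$-transition to $(p',q',\tau)$. If $a=\tau$, he may also end the round by moving to $(p',q)$. Both players can resign by moving to a losing sink.

The counter of the net is the energy, and the player who moves in the net is Eve. For her, making the energy negative is no better than resigning. Main and answer states have priorities $2$ and $1$ in Case I, and $1$ and $0$ in Case II. So Duplicator loses if he never ends a round, and the game is the weak simulation game.
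\end{proof}

\begin{theorem}[Belt Theorem]\label{thm:belt}
For every one-counter energy parity game there are numbers $T,K\le C$, with $K\geq 1$ and $C=(2nW)^{O(n^3)}$, such that
\begin{enumerate}
\item all finite values in columns below $T+K$ are at most $C$, and
\item $f(q,m+K)=f(q,m)+v$ for all $q$ and all $m\ge T$, where $v\in\{0,\dots,C\}$ depends only on $q$ and $m\bmod K$.
\end{enumerate}
\end{theorem}

In particular, all the mixed simulation relations are semilinear.

\begin{remark}
Polynomial bounds as in~\cite{HLMT13} are impossible here. Let $\Pi$ be the product of the first $k$ primes. Let Adam count down, and at each positive counter value let him charge one unit of energy by claiming that $\Pi$ divides it. Eve may dispute the claim by naming one of the primes, and a countdown modulo that prime then decides the game. This game has size polynomial in $k$, and its frontier is $\lfloor m/\Pi\rfloor$.
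\end{remark}

\section{Proof of the Belt Theorem}\label{sec:proof}

We first change the game slightly. Add a control state $\bot$, from now on counted in $n$, so that $n\ge2$. Before every move, Adam may switch to $\bot$ without changing counter or energy. In $\bot$ the counter is decremented until the play ends in $(\bot,0)$, where Eve wins iff the energy is nonnegative. Infinite plays are decided by the priorities alone. This does not change $f$, and $f(\bot,m)=0$.

We now have a parity game on positions. Such games have uniform positional winning strategies $\sigma_E$ and $\sigma_A$ for the two players~\cite{EJ91,Zie98}. A position $(q,m,y)$ is \emph{black} if Eve wins, that is if $y\ge f(q,m)$, and \emph{white} otherwise.

We draw a position as the point $(m,y)$, and a vertex of finite value as the point $(m,f(q,m))$. Distances between points are taken in the maximum norm. Distances from lines are measured vertically.

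\subsection{Joint Plays}

Take a black and a white position with the same control state. In their \emph{joint play} the same moves are applied to both. Eve's moves are chosen by $\sigma_E$ in the black position, and Adam's by $\sigma_A$ in the white one. This is possible while both counters are positive, and it preserves both colours. An infinite joint play would be won by both players. Hence \emph{every joint play is finite and repeats no pair of positions}.

The \emph{tight play} from a vertex $v$ of finite value is the joint play of $(v,f(v))$ and $(v,f(v)-1)$. Its two counters agree, so we continue it through column $0$. At each vertex $u$ that it visits, the black energy is $f(u)$. Thus it visits no vertex twice, successive values differ by at most $W$, and it ends in $(\bot,0)$.

Put $R=(2n+1)^n+1$ and $\G=2nRW$. Note that $\G\ge 52n$ and $\G\ge2^n$.

\begin{lemma}\label{lem:lip}
There are $l,P\ge1$ with $l+P\le R$ such that, for all $q$ and $m\ge l$, the values $f(q,m)$ and $f(q,m+P)$ are both infinite or differ by at most $\G$. Moreover, every finite value in any column $m\in\N$ is within $\G(m+1)$ of a finite value in column $l$.
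\end{lemma}
\begin{proof}
A tight play from one of the columns $1,\dots,R$ reaches column $0$ or $R$ within $nR$ steps. Label each vertex of finite value in these columns by the vertex reached, and label the others by $\infty$. There are at most $2n+1$ labels, so two columns $l<l+P\le R$ are labelled alike. This proves the first claim for $m=l$.

Suppose $f(q,m+P)>f(q,m)+\G$ for some $m>l$. The joint play of $(q,m,f(q,m))$ and $(q,m+P,f(q,m)+\G)$ passes through columns $l$ and $l+P$. There it contradicts the case $m=l$. The opposite inequality is excluded symmetrically.

For the second claim, a tight play from a column in $[l,l+P)$ reaches column $l$ or $l+P$ within $nR$ steps. So its initial value is within $2\G$ of a value in column $l$, and the first claim covers all larger columns. A tight play from a column below $l$ reaches column $l$ or $(\bot,0)$ within $nR$ steps, and $f(\bot,0)=f(\bot,l)$.
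\end{proof}

The finite values in column $l$ are called \emph{sources}. There are at most $n$ of them, and $0$ is one. Let $S$ be the largest source. The \emph{type} of a vertex $(q,m)$ with $m\ge l$ is $(q,m\bmod P)$. The values of a type are all finite or all infinite.

\begin{definition}[Chords, flat and steep plays]
A \emph{chord} of length $k>0$ is a pair of vertices $(q,m)$, $(q,m+k)$ of the same finite type. Its \emph{rise} is $r=f(q,m+k)-f(q,m)$, so $|r|\le\G k$. It is \emph{located} at the point of its left vertex.

Suppose that the right position of a joint play is the left one shifted by the \emph{offset} $(k,c)$, where $k$ is a positive multiple of $P$. The play is \emph{flat} if the left position is white, and \emph{steep} if it is black.
\end{definition}

While the left counter is at least $l$, the two positions of such a play span a chord. Its rise is less than $c$ in a flat play, and greater than $c$ in a steep play. In both cases
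\begin{equation}\label{eq:near}
\text{the left energy is within $|c|+\G k$ of the value of the left vertex.}
\end{equation}
Every chord has a flat and a steep play of its own, which start with energy $f$ at the black end and $f-1$ at the white end. If the chord has rise $r$, then its flat play runs through chords of rise at most $r$, and its steep play through chords of rise at least $r$. Both plays reach column $l$.

\begin{lemma}[Exchange]\label{lem:ex}
Take a chord of length $k>\G$ and rise $r$ in a column $\ge l+\G$. There are integers $(d,u)\ne(0,0)$ with $|d|,|u|\le\G$, and two chords within distance $3\G k$ of it, of lengths $k+d$ and $k-d$ and with rises at least $r+u$ and $r-u$. The same holds with ``at most'' in place of ``at least''.
\end{lemma}
\begin{proof}
Within $nP$ steps the steep play of the chord repeats a type, say at times $t<t'$. Let $(d,u)$ be the change of counter and energy between these times. It is nonzero because no pair of positions repeats. The left vertex at time $t$ and the right vertex at time $t'$ form the first chord. Swapping $t$ and $t'$ gives the second. The distance bound follows from~\eqref{eq:near}. For ``at most'', use the flat play.
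\end{proof}

Let $\Sigma$ be the set of fractions in $[-\G,\G]$ with denominator at most $\G$. It has at most $3\G^3$ elements, and any two differ by at least $\G^{-2}$. Put $E=2\G^2+1$. The next lemma gives periodicity, but no bound on where it starts. It is proved in Appendix~\ref{app:per}.

\begin{lemma}\label{lem:per}
There are $T_0\ge l$, a positive multiple $K$ of $P$, and a slope $s\in\Sigma$ for each finite type, such that $f(q,m+K)=f(q,m)+sK$ for all vertices of that type with $m\ge T_0$. For any such $T_0$, vertices of that type in columns $m,m'\ge T_0$ satisfy $|f(q,m')-f(q,m)-s(m'-m)|\le E$.
\end{lemma}

From now on, $T_0$ is the least threshold for which such a $K$ exists.

\subsection{Segments}

We fix the constants
\[
\lambda=P\,\G^{21n^2},\qquad N=(2E\G+1)^{2n}\,2^{4n^3},\qquad \Km=4N\lambda .
\]
All three are $\G^{O(n^2)}$.

\begin{definition}[Segment]
A \emph{segment} of \emph{slope} $s\in\Sigma$ is a chord of length $\lambda$ whose rise is within $E$ of $s\lambda$. The slope is unique, as $\lambda>2E\G^2$. The \emph{line} of the segment is the line of slope $s$ through its location. Its \emph{intercept} is the height of that line in column $0$.
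\end{definition}

The following two lemmas are proved in Appendices~\ref{app:round} and~\ref{app:drift}. The first says that a chord can deviate from a slope only if a segment of another slope is nearby.

\begin{lemma}[Rounding]\label{lem:round}
There is an integer $\rho=\G^{O(n^2)}$, with $\rho\ge4\G\Km$, such that the following holds for every $s\in\Sigma$ and every chord of length $k\le\Km$ and rise $r$ in a column $\ge\rho$. If $r>sk+E$, then a segment of slope greater than $s$ lies within distance $\rho$ of the chord. If $r<sk-E$, the same holds with a slope less than $s$.

In particular, every vertex of finite value in a column $\ge\rho$ is within distance $\rho$ of a segment.
\end{lemma}

We measure errors in the units
\[
\xi=\max\bigl(\rho,\lceil T_0/\lambda\rceil\bigr)\qquad\text{and}\qquad e=\G^5\xi .
\]
The plan is to prove $T_0\le\lambda\xi/2$, which forces $\xi=\rho$. All plays below have offsets $(k,c)$ with $k\le \Km/2$ and $|c|\le\G k+E+1$. For these, the error in~\eqref{eq:near} is at most $\xi$.

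\begin{lemma}[Drift]\label{lem:drift}
Let $s\in\Sigma$. Consider a flat play with offset $(K,c)$, where $\lambda\le K\le\Km/2$ and $|c-sK|\le E+1$. Let $\Lambda$ be the line of slope $s$ through its initial left position, and let $J\subseteq[\xi,\infty)$ be an interval. Suppose that no segment of slope less than $s$ lies both within $2\G^4\xi$ of $\Lambda$ and within $2\xi$ columns of $J$. Then, as long as the left counter stays in $J$, the left position stays within $\G^4\xi$ of $\Lambda$.

The same holds for steep plays, with ``greater than $s$'' in place of ``less than $s$''.
\end{lemma}

\subsection{Splicing}

We shall let Eve follow one shifted copy of her strategy to the left of some column, and another copy to the right of it. This needs columns that agree both in their values and in their priorities.

The \emph{cross-section} at $m$ is the set of vertices in columns $m$ and $m+1$. Let $\Rel_m$ consist of the triples $((q,i),\pi,(q',i'))$, with $i,i'\in\{0,1\}$, for which a nonempty play consistent with $\sigma_E$ and with largest priority $\pi$ leads from $(q,m+i,f(q,m+i))$ to $(q',m+i',f(q',m+i'))$. A vertex of finite value is \emph{straight with slope $s$} if all chords of length $k\le\Km$ that start in it have rise within $E$ of $sk$.

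\begin{lemma}\label{lem:rep}
For every integer $\mu\ge l$ there are columns $\mu\le m_1<m_2<m_3\le\mu+\Km/2$, congruent to $\mu$ modulo $\lambda$, with the following properties. First, $\Rel_{m_1}=\Rel_{m_2}=\Rel_{m_3}$. Second, if $i\in\{0,1\}$ and $(q,\mu+i)$ is straight with slope $s$, then $f(q,m_j+i)-sm_j$ is the same for $j=1,2,3$.
\end{lemma}
\begin{proof}
Consider the $2N+1$ columns $m=\mu+j\lambda$ with $0\le j\le 2N$. For a straight vertex, the number $f(q,m+i)-f(q,\mu+i)-s(m-\mu)$ takes at most $2E\G+1$ values. There are at most $2n$ such vertices and at most $2^{4n^3}$ possible sets $\Rel_m$. So three of the columns agree on all these data.
\end{proof}

Fix such columns. Call $v=(q,m_2+i)$ \emph{good with slope $s$} if $(q,\mu+i)$ is straight with slope $s$. Its \emph{$j$-play} is the joint play of the white position $(v,f(v)-1)$ and the black position $(q,m_j+i,f(q,m_j+i))$. The $1$-play is steep, the $2$-play is tight, and the $3$-play is flat. The offsets of the $1$-play and the $3$-play have the forms $(K,sK-1)$ and $(K,sK+1)$, so they fit Lemma~\ref{lem:drift}.

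The \emph{excursion} from $v$ is defined as follows.
\begin{itemize}
\item If $v$ is in column $m_2+1$, it is the $3$-play, up to the first time that the white counter is $m_2$.
\item If $v$ is in column $m_2$, it is the $1$-play or the $2$-play (we will say which), up to the first time that the white counter is $m_2+1$, if that happens.
\end{itemize}
The excursion \emph{ends} in the vertex of its last white position.

\begin{lemma}[Splicing]\label{lem:splice}
There is no infinite sequence $v_0,v_1,\dots$ of good vertices such that, for every $t$, the excursion from $v_t$ ends in $v_{t+1}$, and $v_t$ and $v_{t+1}$ have the same slope unless this excursion is tight.
\end{lemma}
\begin{proof}
Suppose there is. Let the excursion from $v_t$ be a $j$-play ending with white energy $y$, and let $s$ be the slope of $v_t$. Its last black position has energy $y+1+s(m_j-m_2)$, at a vertex of value $f(v_{t+1})+s(m_j-m_2)$. The two colours give $y<f(v_{t+1})\le y+1$. So $y=f(v_{t+1})-1$, and the black energy equals the value of its vertex.

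The white halves of the excursions therefore concatenate to an infinite play that starts in a white position and is consistent with $\sigma_A$. Each black half witnesses a triple in $\Rel_{m_j}=\Rel_{m_2}$. Replace it by a witness for that triple at $m_2$. These witnesses concatenate to an infinite play that starts in a black position and is consistent with $\sigma_E$. The largest priority seen infinitely often is the same in both plays, a contradiction.
\end{proof}

A line is \emph{anchored} if its height in column $0$ is within $e$ of a source. A segment is \emph{close} to a line if it is located within $e$ of it. Suppose that a segment of slope $s'$ and intercept $\beta'$, in column $m$, is close to a line of slope $s$ and intercept $\beta$. Then
\begin{equation}\label{eq:int}
|\beta'-\beta+(s'-s)m|\le e .
\end{equation}

\begin{lemma}[Pivot]\label{lem:pivot}
Let $\Lambda$ be the line of a segment of slope $s$, and suppose that it is not anchored.
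\begin{enumerate}
\item Some segment of smaller slope, and some segment of greater slope, are close to $\Lambda$.
\item For every real $\mu\ge2\xi$, there is a segment close to $\Lambda$ that either has greater slope and lies in a column $\le\mu+4\xi$, or has smaller slope and lies in a column $\ge\mu-4\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first note:
\begin{itemize}
\item[$(\dagger)$] No left position within $e/2$ of $\Lambda$ has its counter in $[l,\xi]$.
\end{itemize}
Otherwise, by~\eqref{eq:near} and Lemma~\ref{lem:lip}, the intercept of $\Lambda$ would be within $e/2+4\G\xi\le e$ of a source.

1. If no segment of smaller slope is close to $\Lambda$, then by Lemma~\ref{lem:drift} the flat play of our segment stays within $e/2$ of $\Lambda$ down to column $\xi$. This contradicts $(\dagger)$. For greater slopes, use the steep play.

2. Suppose there is no such segment. Put $\mu_0=\lceil\mu\rceil$ and apply Lemma~\ref{lem:rep} to $\mu_0$. For plays starting within $e/2$ of $\Lambda$, Lemma~\ref{lem:drift} now applies to flat plays with $J=[\mu_0,\infty)$ and to steep plays with $J=[\xi,\mu_0+\xi]$.

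Every vertex $(q,m_2+i)$ within $e/2$ of $\Lambda$ is good with slope $s$. Indeed, $(q,\mu_0+i)$ is within distance $\xi$ of it. Hence all segments within distance $\rho$ of $(q,\mu_0+i)$ are close to $\Lambda$ and within $4\xi$ columns of $\mu$. They must have slope $s$, and Lemma~\ref{lem:round} shows that $(q,\mu_0+i)$ is straight.

If our segment lies in a column $\ge m_2$, follow its flat play to column $m_2$. Otherwise follow its steep play. By $(\dagger)$ this cannot descend to column $\xi$ first, so it also reaches column $m_2$. In both cases we find a vertex $v_0$ in column $m_2$ within $2\G^4\xi$ of $\Lambda$.

Now perform successive excursions from $v_0$, using $1$-plays in column $m_2$. Consider an excursion from a vertex within $4n\G^4\xi$ of $\Lambda$. By Lemma~\ref{lem:drift} it stays within $(4n+2)\G^4\xi\le e/2$ of $\Lambda$, and by $(\dagger)$ it is completed. The heights above $\Lambda$ of its first and last vertices differ by at most $2\G^4\xi$. A cross-section has only $2n$ vertices. So, by induction, all the vertices obtained are within $4n\G^4\xi$ of $\Lambda$, and they are good with slope $s$. This contradicts Lemma~\ref{lem:splice}.
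\end{proof}

\begin{corollary}\label{cor:int}
Every segment has its intercept in $[-\G^4e,\;S+\G^4e]$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:pivot}(1) we can pass to segments of smaller and smaller slope until the line is anchored. This takes fewer than $|\Sigma|$ steps. By~\eqref{eq:int}, each step lowers the intercept by at most $e$. This gives the upper bound. Passing to greater slopes gives the lower bound, since sources are nonnegative.
\end{proof}

\subsection{Bounding the Sources}

The \emph{depth} of a source $b$ is $S-b$. The depth of a segment is $S$ minus its intercept.

\begin{lemma}[Gap]\label{lem:gap}
Let $t\ge\G^5e$ be an integer and let $G=\G^{5n+11}t$. If $S\ge G$, then some source has depth strictly between $t$ and $G$.
\end{lemma}
\begin{proof}
Suppose not. By Corollary~\ref{cor:int}, every segment has depth at least $-t$. Let \emph{ray $s$} be the line $y=S+sm$, and put $M=\G^3t$. In columns $\ge M/2$, distinct rays with slopes in $\Sigma$ are at least $\G t/2$ apart. Hence:
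\begin{itemize}
\item[$(*)$] A segment in a column $\ge M/2$ that lies above ray $s$, or at most $4t$ below it, has slope at least $s$.
\end{itemize}
Indeed, a smaller slope would give it depth at most $4t-\G t/2<-t$.

\smallskip
\emph{Step 1: few rays carry segments.}
Let $H$ be the set of slopes of the segments of depth less than $2t$ in columns $\ge M$. Take such a segment, of slope $h$. By $(*)$ and Lemma~\ref{lem:drift}, its flat play follows its line down to column $M$. So column $M$ has a vertex within $3t$ of ray $h$. Distinct slopes need distinct vertices, so $H=\{h_1<\dots<h_k\}$ with $k\le n$. Put $h_0=-\G-1$.

\smallskip
\emph{Step 2: there are no segments of intermediate depth.}
Call a segment \emph{deep} if its depth is at least $2t-je$, where its slope is the $j$-th smallest element of $\Sigma$. Deep segments have depth greater than $t+e$, and all others have depth less than $2t$. Put $G_i=G/\G^{5(k+1-i)}$, so that $G_{k+1}=G$ and $G_0\ge\G^6t$. We prove for $i=k,\dots,0$:
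\[
\text{every deep segment of slope greater than $h_i$ has depth at least $G_i$.}
\]
Fix $i$, and let $\mu=\G^3G_i$ and $\zeta=3\G^4e\le t$. Define
\[
\Phi(s)=\mu(s-h_i)+\zeta(s-h_i)^2 .
\]
For $s\in\Sigma$ with $s>h_i$ we have $2G_i\le\Phi(s)\le4\G\mu<G_{i+1}/2$. The \emph{score} of a segment of slope $s$ and depth $\alpha$ is $\Phi(s)-\alpha$. Call a segment \emph{bad} if it is deep, has slope greater than $h_i$, and has score at least $G_i$. A counterexample to the claim would be bad. Scores are bounded above. It therefore suffices to find, for every bad segment, a bad segment whose score is larger by at least $e$.

Take a bad segment of slope $s$ and depth $\alpha$. Then $t+e<\alpha<G_{i+1}/2$. So its line is not anchored, and if $i<k$ the induction hypothesis gives $s\le h_{i+1}$. Apply Lemma~\ref{lem:pivot}(2) at the column $\Phi'(s)=\mu+2\zeta(s-h_i)$. We obtain a segment of slope $s'\ne s$ and depth $\alpha'$, in a column $m$, with
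\[
(s'-s)(m-\Phi'(s))\le 8\G\xi\le e\qquad\text{and}\qquad|\alpha'-\alpha-(s'-s)m|\le e .
\]
Thus $\alpha'-\alpha\le(s'-s)\Phi'(s)+2e$. On the other hand,
\[
\Phi(s')-\Phi(s)=(s'-s)\Phi'(s)+\zeta(s'-s)^2\ge(s'-s)\Phi'(s)+3e .
\]
So the score has grown by at least $e$. It remains to check that the new segment is deep and that $s'>h_i$.
\begin{itemize}
\item If $s'>s$, then $\alpha'\ge\alpha-e$, so it is deep.
\item If $h_i<s'<s$, then $s'\notin H$ and $m\ge\mu-4\xi\ge M$. Hence $\alpha'\ge2t$, so it is deep.
\item If $s'\le h_i$, then $\alpha\ge-t+(s-h_i)(\Phi'(s)-4\xi)-e\ge\Phi(s)-2t$. This is impossible, since the old score is at least $G_i$.
\end{itemize}
This proves the claim. For $i=0$ it shows that every segment has depth less than $2t$ or at least $\G^6t$.

\smallskip
\emph{Step 3: the values above the gap can be lowered.}
By Lemma~\ref{lem:lip}, a finite value in a column $\le2M$ is within $3\G^4t$ of a source. So it is either at least $S-4\G^4t$, in which case we call its vertex \emph{high}, or at most $S-G+3\G^4t$. These two ranges are more than $2\xi>W$ apart. The vertex $(\bot,0)$ is not high, because $S\ge G$.

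A segment within distance $\rho$ of a high vertex has depth at most $\G^5t$. By Step 2 its depth is then less than $2t$, so it lies within $2t$ of the ray of its own slope. By Lemma~\ref{lem:round}, every high vertex in a column from $M$ to $2M$ therefore lies within $3t$ of a unique ray $h$ with $h\in\Sigma$, and is straight with slope $h$. Apply Lemma~\ref{lem:rep} to the column $M$. Every high vertex $(q,m_2+i)$ is within distance $\xi$ of $(q,M+i)$, so it is good, with the slope of its ray.

We use $2$-plays for the excursions from column $m_2$. A tight play from a high vertex visits only high vertices while it stays in columns $\le 2M$. It cannot end there, so such an excursion is completed and ends in a high vertex. Next, consider an excursion from a high vertex of slope $h$ in column $m_2+1$. By $(*)$ and Lemma~\ref{lem:drift}, it ends in a vertex within $4t$ of ray $h$. That vertex is again high and has slope $h$.

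Finally, column $m_2$ contains a high vertex, because the tight play from the source $S$ must reach this column. Successive excursions from that vertex contradict Lemma~\ref{lem:splice}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:belt}}

Put $t_j=\G^{(5n+11)j}\,\G^5e$. If $S\ge t_{n+1}$, then by Lemma~\ref{lem:gap} each of the $n+1$ intervals $(t_j,t_{j+1})$, $0\le j\le n$, contains the depth of a source. There are only $n$ sources at most, so
\begin{equation}\label{eq:S}
S<\G^{(5n+11)(n+1)+10}\,\xi .
\end{equation}

Let $\Delta=S+2\G^4e$ and $\mu=\G^3\Delta$. For $s\in\Sigma$, let \emph{strip $s$} be the set of points within $\Delta$ of the line $y=sm$. In columns $\ge\mu/2$, distinct strips are more than $\Delta$ apart. By Corollary~\ref{cor:int}, every segment lies in the strip of its slope. By the same corollary and Lemma~\ref{lem:round}, every vertex of finite value in a column $\ge\mu$ lies in some strip $s$ and is straight with slope $s$. By Lemma~\ref{lem:lip}, its strip depends only on its type.

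Apply Lemma~\ref{lem:rep} to $\mu$, and put $T=m_1$ and $K=m_2-m_1$. In column $T$, all chords of length $K$ in strip $s$ have rise exactly $sK$. Suppose that such a chord in a later column had a larger or a smaller rise. Successive chords of its steep or flat play are at most $3\xi$ apart, so the play stays in strip $s$. It would carry the strict inequality to column $T$, which is impossible. Hence $f(q,m+K)=f(q,m)+sK$ for all $m\ge T$.

By the minimality of $T_0$ and by~\eqref{eq:S},
\[
T_0\le T\le\G^4\Delta\le\G^{(5n+11)(n+1)+15}\,\xi\le\G^{20n^2}\xi\le\lambda\xi/2 .
\]
So $\lceil T_0/\lambda\rceil<\xi$, and therefore $\xi=\rho$. Now $S$, $T$ and $K$ are all $\G^{O(n^2)}$. By Lemma~\ref{lem:lip}, so are the finite values in columns below $T+K$ and the increments $v=sK$. The increments are nonnegative because $f\ge0$. Since $\G=(2nW)^{O(n)}$, the theorem follows.\qed

\section{Strong Simulation is PSPACE-complete}\label{sec:strong}

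Consider the game of Lemma~\ref{lem:red}, without $\bot$. The bound $C$ of Theorem~\ref{thm:belt} has polynomially many bits.

A \emph{candidate} consists of a number $1\le K\le C$ and an infinite word. The $m$-th letter assigns to each control state $q$ either $\infty$ or a pair of integers $(c,v)$ with $|c|\le3C^2$ and $0\le v\le C$. It defines
\[
g(q,m)=\infty\qquad\text{or}\qquad g(q,m)=c+v\lfloor m/K\rfloor ,
\]
and we require $g\ge0$. By Theorem~\ref{thm:belt}, $f$ is defined by a candidate. Let $R_g$ be the relation obtained by putting $g$ in place of $f$ in Lemma~\ref{lem:red}. Then $c\preceq d$ holds iff $R_g$ is a simulation containing $(c,d)$ for some candidate.

For strong simulation this is a local condition. We abbreviate $g((p,q),m)$ to $g(p,q,m)$. By monotonicity, $R_g$ is a strong simulation iff the following holds for all $p,q,m$.
\begin{itemize}
\item Case I. If $g(p,q,m)<\infty$, then for every step $pm\step{a}p'm'$ there is a transition $(q,a,w,q')$ with $g(p,q,m)+w\ge g(p',q',m')$.
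\item Case II. If $g(p,q,m)>0$, then for every transition $(p,a,w,p')$ with $g(p,q,m)+w>0$ there is a step $qm\step{a}q'm'$ with $g(p,q,m)+w\le g(p',q',m')$.
\end{itemize}
Here $|m-m'|\le1$. Given the neighbouring letters and $m\bmod K$, each inequality is linear in $\lfloor m/K\rfloor$ and has exponentially bounded coefficients. So its truth no longer depends on $\lfloor m/K\rfloor$ once $m$ exceeds an exponential bound $T'$. We take $T'$ larger than the counter values in the input as well.

\paragraph{A PSPACE procedure.}
Guess $K$. An automaton that stores the last two letters, $m\bmod K$ and $\min(m,T')$ can check that $g\ge0$, that the condition above holds, and that $(c,d)\in R_g$. Its states and letters have polynomial length, and its transitions can be verified in polynomial space. We find an infinite run, if there is one, by guessing a path to a cycle one state at a time. By Savitch's theorem, this proves Theorem~\ref{thm:main} for strong simulation.\qed

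\begin{corollary}
For one-counter energy games (all priorities even) with energy updates in binary, the fixed and the unknown initial credit problem are in PSPACE.
\end{corollary}
\begin{proof}
The problems ask whether $f(u)\le y$, respectively $f(u)<\infty$, for a given vertex $u$. Here $f$ is the least $g\ge0$ that satisfies $g(x)+w\ge g(x')$ for some move from each of Eve's vertices $x$ and for all moves from Adam's. In this inequality $x'$ is the target of the move and $w$ its energy update. The condition is local, so the same procedure applies.
\end{proof}

\section{Application to Weak Simulation Checking}

Theorem~\ref{thm:belt} already covers weak simulation. What remains is to verify a candidate when Duplicator's answers can be arbitrarily long.

\paragraph{Case I: Duplicator moves in the net.}
Fix $q,a,q'$, and let $\gamma(y)=\sup\{y':qy\wstep{a}q'y'\}$, where $\sup\emptyset=-\infty$. The local condition now asks for a state $q'$ with $g(p',q',m')<\infty$ and $\gamma(g(p,q,m))\ge g(p',q',m')$.

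Weak $a$-steps are the paths between two fixed states of a net with $n'$ states, twice as many as $\B$ has. A run that gains more than $n'W$ contains a cycle of positive effect, which can be repeated. So a finite $\gamma(y)$ is at most $y+n'W$. For $y\ge2n'W$, every simple path followed by a simple cycle is enabled. In that range $\gamma(y)-y$ is therefore a constant: it is $+\infty$ if some connecting path meets a cycle of positive effect, and otherwise it is the best effect of a simple connecting path. Finally, $\gamma(y)\ge z$ can be tested in polynomial space by guessing a run, which may be cut short once its counter reaches $z+n'W$ in a state from which the target is reachable.

The number $g(p,q,m)=c+v\lfloor m/K\rfloor$ is either the constant $c$ or exceeds $2n'W$ beyond an exponential bound on $m$. So the condition again reduces to linear inequalities, and the procedure of Section~\ref{sec:strong} applies.

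\paragraph{Case II: Duplicator moves in the automaton.}
An answer may now cross many columns, so we also use the values of $g$ on answer states. For an answer vertex $u$, let $g^*(u)$ be the supremum of $g$ over the main vertices in which Duplicator can end the round from $u$, with $\sup\emptyset=0$. The relation $R_g$ is a weak simulation if
\begin{enumerate}
\item[(i)] $g(x)+w\le g(u)$ whenever $x$ is a main vertex with $g(x)>0$ and Spoiler can move from $x$ to an answer vertex $u$ with energy update $w$, and
\item[(ii)] $g(u)\le g^*(u)$ for every answer vertex $u$.
\end{enumerate}
The function $f$ satisfies (i), and it satisfies (ii) with equality. Condition (i) is local. We replace (ii) by the demand that every answer vertex $u$ with $g(u)>0$ has a path of one of the following two kinds, within the current round.
\begin{enumerate}
\item[(a)] The path leads to a main vertex, and $g$ does not decrease along it.
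\item[(b)] In some column greater than $n$, the path visits a control state that lies on a cycle of at most $n$ of Duplicator's rules, all with guard ``$>0$'' and with total counter effect $d>0$. From there it uses only rules with guard ``$>0$'', and leads to a main vertex $(r,m)$. For infinitely many $j$, the letter in column $m+jd$ assigns to $r$ a pair $(c,v)$ with $v>0$.
\end{enumerate}
This demand implies (ii). That is clear for (a). For (b), repeating the cycle shows that all vertices $(r,m+jd)$ are reachable, so $g^*(u)=\infty$.

Conversely, $f$ meets the demand. If the supremum $f^*(u)$ is attained, then $f$ is constant along a path to an optimal main vertex, which gives (a). Otherwise the reachable main vertices have unbounded finite values, so infinitely many of them have $v>0$. A path to a sufficiently distant one has a final part that stays in columns greater than $n$ and climbs by more than $n$. This part contains a closed walk of positive effect in the control graph. Hence it visits a state on a simple cycle of some positive effect $d\le n$. Infinitely many of these main vertices share $r$, $d$ and their column modulo $d$. The lowest of them gives (b).

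Annotate each letter with the local facts used in (a) and (b): whether the column is $0$, whether it exceeds $n$, where $g$ is positive, and which moves do not decrease $g$. The automaton of Section~\ref{sec:strong} can verify these annotations. A path of kind (a) or (b) can be guessed by a two-way B\"uchi automaton with polynomially many states. Starting a copy from every answer vertex with $g>0$ gives a two-way alternating B\"uchi automaton with polynomially many states.

By~\cite{Var98,KPV01}, such an automaton has an equivalent one-way nondeterministic B\"uchi automaton whose states have polynomial length and whose transitions can be generated on the fly in polynomial space. We test its product with the automaton for the local conditions for nonemptiness, again by guessing a path to an accepting cycle. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Conclusion}

Strong and weak simulation between unary one-counter systems are PSPACE-complete if at most one of the two systems has zero tests. If both do, they are undecidable~\cite{JMS99}. Binary updates in a net do not raise the complexity as long as the other system is unary.

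Theorem~\ref{thm:belt} holds for arbitrary parity conditions, but our algorithms rely on a simulation being a checkable certificate for Duplicator. We do not give an algorithm for general energy parity games on one-counter graphs, and we leave open whether they too can be solved in polynomial space.

\begin{thebibliography}{99}
\bibitem{AAH14} P.~A. Abdulla, M.~F. Atig, P.~Hofman, R.~Mayr, K.~Narayan Kumar, P.~Totzke. Infinite-state energy games. CSL-LICS 2014. arXiv:1405.0628.
\bibitem{AC98} P.~A. Abdulla, K.~\v{C}er\={a}ns. Simulation is decidable for one-counter nets. CONCUR 1998.
\bibitem{EJ91} E.~A. Emerson, C.~S. Jutla. Tree automata, mu-calculus and determinacy. FOCS 1991.
\bibitem{HLMT13} P.~Hofman, S.~Lasota, R.~Mayr, P.~Totzke. Simulation over one-counter nets is PSPACE-complete. FSTTCS 2013. arXiv:1310.6303.
\bibitem{HLMT16} P.~Hofman, S.~Lasota, R.~Mayr, P.~Totzke. Simulation problems over one-counter nets. \emph{Logical Methods in Computer Science} 12(1:6), 2016.
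\bibitem{HMT13} P.~Hofman, R.~Mayr, P.~Totzke. Decidability of weak simulation on one-counter nets. LICS 2013.
\bibitem{JKM00} P.~Jan\v{c}ar, A.~Ku\v{c}era, F.~Moller. Simulation and bisimulation over one-counter processes. STACS 2000.
\bibitem{JMS99} P.~Jan\v{c}ar, F.~Moller, Z.~Sawa. Simulation problems for one-counter machines. SOFSEM 1999.
\bibitem{JOS23} P.~Jan\v{c}ar, P.~Osi\v{c}ka, Z.~Sawa. Countdown games, and simulation on (succinct) one-counter nets. \emph{Logical Methods in Computer Science} 19(1:11), 2023.
\bibitem{KPV01} O.~Kupferman, N.~Piterman, M.~Y. Vardi. Extended temporal logic revisited. CONCUR 2001.
\bibitem{Lup26} E.~Lupercio. The arithmetic of sandpile avalanches on the square lattice. arXiv:2612.09288, 2026.
\bibitem{SZ26} I.~Sa\u{g}lam, G.~Zetzsche. Infinite-state games with energy objectives beyond counters. ICALP 2026. arXiv:2605.05935.
\bibitem{Srb09} J.~Srba. Beyond language equivalence on visibly pushdown automata. \emph{Logical Methods in Computer Science} 5(1), 2009.
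\bibitem{Var98} M.~Y. Vardi. Reasoning about the past with two-way automata. ICALP 1998.
\bibitem{Zie98} W.~Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. \emph{Theoretical Computer Science} 200, 1998.
\end{thebibliography}

\appendix
\section{Missing Proofs from Section~\ref{sec:proof}}

\subsection{Proof of Lemma~\ref{lem:per}}\label{app:per}

We settle the finite types in order of decreasing slope. Let $U$ be the set of finite types not yet settled. We maintain a number $s_0$ such that $f(q,m)-s_0m$ is bounded below on the settled types and tends to $-\infty$ on the types in $U$. Initially $s_0=\G+1$. Consequently, for any fixed distance and in sufficiently large columns, every vertex within that distance of a vertex with type in $U$ also has its type in $U$. Suppose $U\ne\emptyset$, and call a chord with type in $U$ a \emph{$U$-chord}.

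\paragraph{The slope.}
For each positive multiple $k$ of $P$, let $D_k$ be the largest rise attained by infinitely many $U$-chords of length $k$. Then $|D_k|\le\G k$ and $D_{k+k'}\le D_k+D_{k'}$. By Fekete's lemma, $D_k/k$ tends to some $s\in[-\G,\G]$, and $D_k\ge sk$ for all $k$.

By Lemma~\ref{lem:ex}, for each $k>\G$ there is $(d,u)\ne(0,0)$ with $|d|,|u|\le\G$ such that $D_{k+d}\ge D_k+u$ and $D_{k-d}\ge D_k-u$. Let $\theta\ge-\G$ be a real number outside $\Sigma$. Then $|u-\theta d|$ is bounded below by a positive constant that depends only on $\theta$ and $\G$. So from every $k>\G$ we can increase $D_k-\theta k$ by this constant, changing $k$ by at most $\G$.

If $\theta>s$, then $D_k-\theta k$ tends to $-\infty$. It therefore has a maximum, which must be attained at some $k\le\G$ and is at most $2\G^2$. Letting $\theta$ decrease to $s$ gives
\begin{equation}\label{eq:D}
sk\le D_k\le sk+2\G^2\qquad\text{for all }k .
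\end{equation}
If $s\notin\Sigma$, we could take $\theta=s$, start from a very large $k$, and increase $D_k-sk$ beyond $2\G^2$. Hence $s\in\Sigma$.

\paragraph{Monotonicity.}
Write $h(q,m)=f(q,m)-sm$, and let $p$ be a positive multiple of $P$ with $sp\in\Z$. Take a large $m$, and consider the columns $m+ip$ for $0\le i\le(E+1)^n$. If $(q,m)$ has its type in $U$, then by~\eqref{eq:D}
\[
h(q,m+ip)-\min_{j\le i}h(q,m+jp)\in\{0,\dots,E\}.
\]
Two indices $i$ agree on these numbers for all such $q$. The minima do not increase with $i$. So we obtain columns $m_1<m_1+K$ such that all $U$-chords of length $K$ in column $m_1$ have rise at most $sK$. Here $K$ is a multiple of $p$ and is bounded independently of $m$.

Suppose a $U$-chord of length $K$ in a later column had rise greater than $sK$. Successive chords of its steep play are at bounded distance by~\eqref{eq:near}. For large $m$, the play would thus run through $U$-chords down to column $m_1$, which is impossible. Hence $h(q,m'+K)\le h(q,m')$ on $U$ for all $m'\ge m_1$. These differences are integers. By Lemma~\ref{lem:lip}, on each type in $U$ the function $h$ is therefore either ultimately $K$-periodic or tends to $-\infty$.

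\paragraph{Progress.}
Suppose that $h$ tends to $-\infty$ on all of $U$. Choose a multiple $K'$ of $K$ such that all $U$-chords of length $K'$ in column $m_1$ have rise less than $sK'$. All $U$-chords of this length in later columns have rise at most $sK'$. By~\eqref{eq:D}, one of them has rise exactly $sK'$.

Consider its steep play, which has offset $(K',sK'-1)$. At a $U$-chord in a column $\ge m_1$, the two colours force the left energy to equal the value of the left vertex. The next left vertex is black, so its value is larger by at most $W$. Since $m_1$ is large, its type is again in $U$. The play thus reaches column $m_1$ at a $U$-chord of rise at least $sK'$, a contradiction.

So $h$ is ultimately $K$-periodic on some types in $U$, and in particular $s<s_0$. We settle these types with slope $s$, and replace $s_0$ by $s$. After finitely many rounds all types are settled. A common multiple of the periods gives the first claim of the lemma.

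For the second claim, each of the two vertices can be moved to the right by multiples of the period without changing $h$. So~\eqref{eq:D} bounds both $h(q,m')-h(q,m)$ and $h(q,m)-h(q,m')$ by $E$.\qed

\subsection{Proof of Lemma~\ref{lem:round}}\label{app:round}

Let $r>sk+E$; the other case is symmetric. Then $s<\G$, so $s$ has a successor $s^+$ in $\Sigma$. Put $\theta_1=s+1/\Km$ and $\theta_2=s^+-1/\Km$. The \emph{$\theta$-excess} of a chord is its rise minus $\theta$ times its length. For $|\theta|\le\G$, its absolute value is at most $2\G$ times the length.

Our chord has $\theta_1$-excess greater than $2\G^2$. Any chord with this property is longer than $\G$, so Lemma~\ref{lem:ex} applies to it. If $d\ne0$ then $u/d\in\Sigma$, and no element of $\Sigma$ lies strictly between $s$ and $s^+$. So in all cases $u-\theta_1d$ and $u-\theta_2d$ have the same sign, and both have absolute value at least $1/\Km$. One of the two new chords therefore increases both excesses by at least $1/\Km$.

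Repeat this $4\G\Km^2$ times. The $\theta_2$-excess starts at $-2\G\Km$ or more, so it ends at $2\G\Km\ge2\G\lambda$ or more. Cut the resulting chord into chords of length $\lambda$ and a shorter remainder. The remainder has excess less than $2\G\lambda$. Hence one of the other pieces has rise greater than $\theta_2\lambda\ge s^+\lambda-1$. Either this piece is a segment of slope $s^+$, or its rise exceeds $s^+\lambda+E$ and we start again with $s^+$ in place of $s$.

There are at most $|\Sigma|$ such rounds. All lengths and displacements are bounded by a fixed polynomial in $\G\Km$. Choose $\rho\ge4\G\Km$ to exceed the total displacement by at least $l+\G$. Then all chords used lie in columns $\ge l+\G$, as Lemma~\ref{lem:ex} requires.

For the last statement, take the chord of length $\lambda$ that starts in the given vertex, and the largest $s\in\Sigma$ with $s\lambda\le r$. Either this chord is a segment, or the first statement applies to it.\qed

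\subsection{Proof of Lemma~\ref{lem:drift}}\label{app:drift}

We treat flat plays. For steep plays, reverse the inequalities between rises and slopes. Let $z_t$ be the height above $\Lambda$ of the left position at time $t$. Then $z_0=0$ and $|z_{t+1}-z_t|\le2\G$. Suppose that $t_1$ is the first time with $|z_{t_1}|>\G^4\xi$, and that the left counter has stayed in $J$ until then.

Let $t<t_1$. By~\eqref{eq:near}, a segment within distance $\rho$ of the left vertex at time $t$ is within $2\G^4\xi$ of $\Lambda$ and within $2\xi$ columns of $J$. By assumption its slope is at least $s$. So, by Lemma~\ref{lem:round}, every chord of length $k\le\Km$ that starts in this vertex has rise at least $sk-E$.

Divide the columns into the blocks $[iK,(i+1)K)$ for $0\le i<\xi$, and the last block $[\xi K,\infty)$. A \emph{cell} is a type together with a block, so there are at most $\G(\xi+1)$ cells. We claim that $|z_t-z_{t'}|\le2E$ whenever the left vertices at times $t,t'<t_1$ lie in the same cell.

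Let $v$ be the left vertex at time $t$, and let $v'$ be the right vertex at time $t'$, lying $k$ columns to the right of $v$. The position at $v$ is white and the one at $v'$ is black. Hence
\[
f(v')-f(v)-sk\;\le\; z_{t'}-z_t+(c-sK)-1\;\le\; z_{t'}-z_t+E .
\]
We show that the left-hand side is at least $-E$. In a bounded block this holds because $0<k<2K\le\Km$. In the last block all columns are at least $\xi\lambda\ge T_0$, so Lemma~\ref{lem:per} applies, with some slope $\tilde s$. The chord spanned at time $t$ has rise within $E$ of both $sK$ and $\tilde sK$. Since $K>2E\G^2$, we get $\tilde s=s$, and Lemma~\ref{lem:per} gives the bound for either sign of $k$. Thus $z_{t'}-z_t\ge-2E$, and swapping $t$ and $t'$ proves the claim.

The numbers $z_t$ with $t<t_1$ are therefore covered by $\G(\xi+1)$ intervals of length $2E$. Successive numbers differ by at most $2\G$. It follows that
\[
|z_{t_1}|\le\G(\xi+1)(2E+2\G)\le\G^4\xi ,
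\]
a contradiction.\qed

\end{document}
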